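\documentclass[amsfonts,amssymb]{revtex4}

\usepackage[reqno,intlimits]{amsmath}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\OL}{\Omega_{\Lambda}}
\newcommand{\OK}{\Omega_{K}}
\newcommand{\Om}{\Omega_{m}}
\newcommand{\Orad}{\Omega_{r}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{All closed-form density perturbations in the FRW universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear growth of matter perturbations in a
Friedmann-Robertson-Walker background with radiation, curvature and the
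cosmological constant. We prove the conjecture of Stachowiak, Szyd\l owski and
Maciejewski, which concerns the case missing from their classification of
Liouvillian solutions. We then admit all expressions built from quadratures,
elliptic functions and generalised hypergeometric functions, nested to any
depth and with arbitrary arguments. For all complex density parameters with
non-zero matter density, such a solution exists only in the cases of Heath,
M\'esz\'aros and Chernin. In particular, the growth factor of the
$\Lambda$CDM model with radiation has no closed form. The same holds for
generic backgrounds with radiation and dark energy of constant rational
$w\leqslant-1/3$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation which governs the linear growth of
structure, and the question is whether its solutions can be written down. When
radiation is neglected they can: there is Heath's quadrature \cite{Heath}, and
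for flat models with dark energy there are hypergeometric formulae
\cite{Silveira}. When radiation is kept and both curvature and the cosmological
constant are dropped, there is the solution of M\'esz\'aros \cite{Meszaros}.
The known cases are collected in \cite{Demianski}. None of them contains
radiation and the cosmological constant together.

Stachowiak, Szyd\l owski and Maciejewski \cite{SSM} approached the question with
Kovacic's algorithm. They found all physical parameters for which the equation
is solvable by quadratures, apart from one family, in which $\Lambda<0$ and the
Friedmann polynomial has a double root. There the algorithm leads to an infinite
sequence of determinants. They checked the first fifty and conjectured that none
vanishes. They also excluded solutions $m(x)F[\xi(x)]$, where $m$ is
Liouvillian, $F$ is of type ${}_0F_1$ or ${}_1F_1$, and $\xi$ is rational or
algebraic of a prescribed shape. To our knowledge this is still the strongest
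result on the equation. It does not cover the Gauss function, in which the known
solutions are usually written, nor sums, products and compositions of special
functions.

We prove the conjecture and remove these restrictions. The list of solvable
cases does not grow when all functions ${}_pF_q$ are admitted, in arbitrary
finite combinations with each other, with elliptic functions and with
quadratures. The parameters may be complex. The method also applies to
backgrounds with further smooth components.

The tools have known origins. The use of the Galois group to decide whether one
linear equation can be solved by means of others goes back to Singer
\cite{Singer}; see also \cite{Khovanskii}. Transcendental arguments are handled
by Ax's method of differential forms \cite{Ax}, in the setting of connections
developed in \cite{BCFN}; a related application to integration is
\cite{Pila}. Our obstruction is an elementary version of the degree of a
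parabolic line bundle. The link between instability of such bundles and
variations of Hodge structure \cite{LSS,Landesman} suggested its use, although
no Hodge theory is needed below.

Section 2 introduces the equation, and section 3 the class of closed forms.
Section 4 defines the degree. In section 5 we compute the Galois group and prove
the conjecture. Section 6 treats special functions and ends with the two main
theorems. Section 7 contains some closing remarks.

\section{The Perturbation Equation}

Let $x$ be the scale factor divided by its present value. The Friedmann equation
reads $H^2=H_0^2W(x)/x^4$, where
\begin{equation}
    W(x)=\OL x^4+\OK x^2+\Om x+\Orad. \label{W}
\end{equation}
If only matter is perturbed, its density contrast $y$ obeys
$\ddot y+2H\dot y=4\pi G\rho_m y$. In the variable $x$ this is the equation of
\cite{SSM},
\begin{equation}
    xWy''+\left(W+\tfrac12xW'\right)y'-\mu y=0,\qquad \mu=\tfrac32\Om.
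    \label{main}
\end{equation}
We allow all complex parameters with $\Om\ne0$.

Let $\partial=\sqrt W\,\ud/\ud x$ be the derivative with respect to the
conformal time $\eta$. Equation (\ref{main}) is $\partial(x\partial y)=\mu y$.
The function $z=x\partial y$ therefore satisfies $\partial z=\mu y$ and
\begin{equation}
    \partial^2z=\frac{\mu}{x}\,z. \label{zeq}
\end{equation}
The two equations are equivalent, and we work mostly with the second.

A smooth component with $p=w\rho$ adds a multiple of $x^{1-3w}$ to $W$. We call
the background \emph{general} if
\begin{enumerate}
\item $W$ is a polynomial in $X=x^{1/\nu}$ for some positive integer $\nu$, and
$W(0)\ne0$;
\item its leading term is a multiple of $x^k$ with $k\geqslant2$;
\item all its roots, as a polynomial in $X$, have odd multiplicity.
\end{enumerate}
For general backgrounds $\mu$ may be any non-zero constant.

We shall often use the behaviour at $x=0$ when $W(0)\neq0$. Both exponents of
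(\ref{main}) vanish there, so there are solutions $y_1=1+\dots$ and
$y_2=y_1\ln x+\dots$. They give
\begin{equation}
    z_1=\frac{\mu}{\sqrt{W(0)}}\,x+\dots,\qquad
    z_2=z_1\ln x+\sqrt{W(0)}+\dots, \label{local}
\end{equation}
where the dots stand for higher powers of $X$. The local monodromy is unipotent
and non-trivial, and its only invariant line is spanned by $z_1$.

\section{Closed-Form Solutions}

An irreducible system $\ud Z/\ud\xi=B(\xi)Z$ with rational coefficients is called
\emph{rigid} if $H^1_{\rm mid}(\mathrm{End}\,B)=0$. Here $H^*_{\rm mid}$ is the
de Rham cohomology of the middle extension to the projective line. Equivalently,
the system is determined by its formal types at the singular points
\cite{KatzRLS,BE}. Equations of order one are rigid, and so is every irreducible
factor of the equation of any ${}_pF_q$, confluent or not
\cite[Ch.~3]{KatzESDE}.

\begin{definition} \label{tower}
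A function has a closed form if it lies in the last member of a chain
$\CC(x)=F_0\subset F_1\subset\dots\subset F_N$ of differential fields of
meromorphic functions on a disc, in which each $F_i$ arises from $F_{i-1}$ by
adjoining one of the following:
\begin{description}
\item[(a)] an algebraic element;
\item[(b)] a non-constant $\theta$ and an element $f\neq0$ algebraic over
$\CC(\theta)$, such that $f\theta'\in F_{i-1}$;
\item[(c)] the entries of $Z(\xi)$, where $Z$ is a fundamental matrix of a rigid
system and $\xi\in F_{i-1}$ is non-constant.
\end{description}
\end{definition}

Step (b) gives primitives for $f=1$ and their exponentials for $f=1/\theta$.
Together with (a), these two produce the Liouvillian functions. Other choices of
$f$ give the Weierstrass function, the Lambert function and the inverse of any
Abelian integral, of any argument already constructed. Step (c), together with
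variation of constants for reducible equations, gives every ${}_pF_q$ of any
such argument. The functions of Gauss, Legendre, Kummer, Bessel, Airy and Meijer
are thus included.

The class is closed under composition, since a substitution preserves the type
of each step. The conformal and cosmological times are Liouvillian functions of
$x$. A closed form in either of them is therefore also a closed form in $x$.

\section{Degree and Galois Group}

Let $C$ be a compact Riemann surface and $D$ a non-zero derivation of its
function field $\CC(C)$. A \emph{plane} on $C$ is the solution space of a second
order linear equation over $\CC(C)$. An \emph{exponential} is a function
$E\neq0$ such that $\ud E/E$ is a meromorphic differential on $C$. Planes $S$ and
$T$ are \emph{related} if
\[
    T=E\,(a+bD)S
\]
for an exponential $E$ and some $a,b\in\CC(C)$. This is an equivalence relation:
it is gauge equivalence of the associated systems, up to a twist of rank one.
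They are \emph{proportional} if $T=ES$.

Exponents may be complex. To compare them we choose a \emph{weight}, that is, a
$\mathbb Q$-linear map $\ell:\CC\to\mathbb R$ with $\ell(1)=1$. In a local
coordinate $t$ at $p\in C$, a formal solution $f$ is a sum of terms
$c\,e^{q}t^{\alpha}(\ln t)^j$, where $q$ is a polynomial without constant term
in a fractional power of $1/t$ \cite[Ch.~3]{vdPS}. Let $v_p(f)$ be the least
$\ell(\alpha)$ which occurs. It does not depend on the coordinate, and
\[
    v_p(f+g)\geqslant\min\{v_p(f),v_p(g)\},\qquad
    v_p(fg)\geqslant v_p(f)+v_p(g).
\]
The second relation is an equality when $f$ is an exponential. For an
exponential, $v_p(E)=\ell(\mathrm{res}_p\,\ud E/E)$, so the residue theorem gives
\begin{equation}
    \sum_{p\in C}v_p(E)=0. \label{residue}
\end{equation}

\begin{definition}
Let $v_p(S)$ be the minimum of $v_p$ over the non-zero formal solutions at $p$ of
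the equation of $S$. The degree of $S$ is $d(S)=\sum_pv_p(S)$. The plane $S$ is
unstable if its pull-back to some finite covering of $C$ is related to a plane
of positive degree.
\end{definition}

Both notions depend on $\ell$. Ordinary points contribute nothing to the sum. By
(\ref{residue}), proportional planes have equal degrees. Pulling back multiplies
each $v_p$ by the ramification index, and hence multiplies $d$ by the degree of
the covering.

\begin{lemma} \label{degree}
\begin{enumerate}
\item If $S$ and $T$ are related and not proportional, then
$d(S)+d(T)\leqslant0$.
\item If $d(S)=0$, then $S$ is not unstable.
\item If $S$ is unstable, then there are $a,b\in\CC(C)$ such that $(a+bD)S$ is a
plane of positive degree on $C$ itself.
\end{enumerate}
\end{lemma}

\pf For 1, we may take $T=(a+bD)S$ with $b\ne0$. Let $f_1,f_2$ be a basis of $S$
and $g_i=(a+bD)f_i$. By Abel's formula,
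\[
    f_1g_2-f_2g_1=b\,(f_1Df_2-f_2Df_1)
\]
is an exponential. The same identity for formal solutions shows that its
valuation at $p$ is at least $v_p(S)+v_p(T)$. Summing over $p$ and using
(\ref{residue}) proves 1. Statement 2 follows by applying 1 on the covering.

For 3, we may assume that the covering is Galois, and we extend $D$ to it. If the
plane of positive degree is proportional to the pull-back of $S$, then $d(S)>0$.
Otherwise we may write it as $T=(a+D)S$, with $a$ a function on the covering.
For a deck transformation $\sigma$, the plane $(a^\sigma+D)S$ has the same degree
as $T$. There are functions $a_1,b_1$ on the covering with
$a^\sigma+D=(a_1+b_1D)(a+D)$ on $S$, and the proof of 1 forces $b_1=0$. As the
Wronskian of $S$ is not zero, $a_1=1$ and $a^\sigma=a$. Thus $a\in\CC(C)$. \epf

By the \emph{Galois group} $\mathcal G$ of (\ref{zeq}) we mean its differential
Galois group over the field of all algebraic functions of $x$. It is a connected
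subgroup of $\SL$. If $\mathcal G=\SL$, no non-zero solution is Liouvillian
\cite[Ch.~1]{vdPS}.

\begin{lemma} \label{galois}
Let $W(0)\ne0$, and let $S$ be the plane of (\ref{zeq}) on a curve $C$ covering
the $X$-line. If $\mathcal G\ne\SL$, then $S$ contains an exponential which
vanishes at every point over $x=0$, and $d(S)<0$ for every weight.
\end{lemma}

\pf The group $\mathcal G$ is the identity component of the Galois group over
$\CC(C)$, so it contains the unipotent monodromies at the points over $x=0$. If
it is a proper subgroup, it is triangularisable and has exactly one invariant
line. This line is then invariant under the whole group, so it is spanned by an
exponential $E$. At each point over $x=0$, $E$ is a multiple of $z_1$, and
(\ref{local}) gives $v_p(E)>0=v_p(S)$. Elsewhere $v_p(E)\geqslant v_p(S)$. Now
apply (\ref{residue}). \epf

\section{Non-integrability by Quadratures}

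\subsection{Models with a general background}

\begin{proposition} \label{zero}
For a general background, the plane $S$ of (\ref{zeq}) has degree zero for every
weight, and $\mathcal G=\SL$.
\end{proposition}

\pf On the $X$-line the equation is $Wz''+\frac12W'z'=\mu z/x$. We show that
$v_p(S)=0$ at every singular point. At $x=0$ this is (\ref{local}). At infinity
the solutions behave like $1$ and $x^{1-k/2}$, or like $1$ and $\ln x$ if $k=2$.
At a simple root of $W$ the exponents are $0$ and $\frac12$.

A root $e$ of odd multiplicity $j\geqslant3$ is an irregular point of slope
$j/2-1\notin\ZZ$. The two formal solutions are exchanged by
$\sqrt{x-e}\mapsto-\sqrt{x-e}$, so they have the same exponent:
\[
    z_\pm=\exp(\pm q)\,(x-e)^{\alpha}(1+\dots),\qquad
    \partial z_\pm/z_\pm=\pm\sqrt{\mu/e}+\dots.
\]
The Wronskian $z_+\partial z_--z_-\partial z_+$ is constant, and its leading term
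is a non-zero multiple of $(x-e)^{2\alpha}$. Hence $\alpha=0$.

Thus $d(S)=0$, and lemma~\ref{galois} gives $\mathcal G=\SL$. \epf

\subsection{Models with a double root}

Let $W$ be given by (\ref{W}) with $\OL\Om\Orad\ne0$, and suppose that it has a
root of even multiplicity. It cannot be $\OL(x^2+c_1x+c_0)^2$, because the
absence of a cubic term would give $c_1=0$ and then $\Om=0$. So there is one
double root $e$ and two simple ones:
\begin{equation}
    W=\OL(x-e)^2(x^2+2ex+ce^2),\qquad e\ne0,\quad c\ne0,1,-3. \label{double}
\end{equation}
Here $\mu=3\OL e^3(1-c)$. Put
\[
    u=\frac{x}{e-x},\qquad s^2=\frac{3(1-c)}{3+c},\qquad
    \kappa=\frac{s^2-3}{6},\qquad \rho^2=\frac{s^2(s^2+3)}{36},
\]
so that $s^2\ne0,1,-3$. Substitution gives
$\partial^2=\OL e^2(3+c)(\sqrt Q\,\ud/\ud u)^2$, where
\[
    Q=u^2+\left(1-\frac{s^2}{3}\right)u+\frac{1-s^2}{4}=(u-\kappa)^2-\rho^2.
\]
Introduce $t$ by $u=\kappa+\frac{\rho}{2}(t+t^{-1})$, and write
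$\vartheta=t\,\ud/\ud t$. Equation (\ref{zeq}) becomes
\begin{equation}
    \vartheta^2z=s^2\left(1+\frac1u\right)z. \label{teq}
\end{equation}
It is invariant under $t\mapsto1/t$. Its singular points are $0$ and $\infty$,
with exponents $\pm s$, and the two distinct zeros $t_0^{\pm1}$ of $u$, which lie
over $x=0$. The integer $n$ in the conjecture of \cite{SSM} is our $2s$.

\begin{proposition} \label{conjecture}
For every $W$ of the form (\ref{double}), $\mathcal G=\SL$.
\end{proposition}

\pf Suppose not. By lemma~\ref{galois} there is a solution $t^{\pm s}P(t)$, where
$P$ is a polynomial with $P(0)\ne0$ and $P(t_0^{\pm1})=0$. Choose the sign of $s$
so that it is $z=t^{-s}P$. The exponents at infinity force
$2s=\deg P\geqslant2$. In particular $s$ is real, and we may take $\rho>0$.

Since $z$ vanishes at the zeros of $u$, we have $z=uf$ with
\[
    f=\sum_{j}f_jt^j\neq0,\qquad j=-s+1,\,-s+2,\,\dots,\,s-1.
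\]
Equation (\ref{teq}) reads $(\vartheta^2-s^2)(uf)=s^2f$. With $f_{\pm s}=0$, this
gives for each of the above $j$
\[
    \left(\kappa+\frac{s^2}{s^2-j^2}\right)f_j
    +\frac{\rho}{2}\,(f_{j-1}+f_{j+1})=0.
\]
The system is strictly diagonally dominant, because
\[
    \kappa+\frac{s^2}{s^2-j^2}\geqslant\kappa+1=\frac{s^2+3}{6}
    >\frac{s\sqrt{s^2+3}}{6}=\rho.
\]
The equation with the largest $|f_j|$ therefore cannot hold. \epf

This proves the conjecture of \cite{SSM} for all $n$.

\section{On Solutions Involving Special Functions}

We first show that a closed form can always be replaced by one which contains a
single classical function of an algebraic argument. This makes the equation
unstable, and we then examine when that is possible.

\subsection{Reduction to algebraic arguments}

We call \emph{classical} the following planes on the $\zeta$-line: the Riemann
plane
\begin{equation}
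    P\left\{\begin{array}{cccc}
        0 & 1 & \infty &\\
        0 & \alpha/2 & (1+\beta)/2 &\;\zeta\\
        0 & -\alpha/2 & (1-\beta)/2 &
    \end{array}\right\},\qquad \alpha\pm\beta\notin1+2\ZZ, \label{gauss}
\end{equation}
and the solution spaces of
\begin{align}
    \zeta F''+(1-\zeta)F'-\alpha F&=0,\qquad\alpha\notin\ZZ, \label{kummer}\\
    \zeta F''+F'-F&=0. \label{bessel}
\end{align}

\begin{proposition} \label{reduction}
Let $W(0)\ne0$ and $\mathcal G=\SL$. If (\ref{main}) has a non-zero closed-form
solution, then on some curve the plane of (\ref{zeq}) is related to the
pull-back of a classical plane by a non-constant algebraic function $\zeta(x)$.
\end{proposition}

\pf Write (\ref{zeq}) as $\partial Y=AY$, with
$A=\left(\begin{smallmatrix}0&1\\ \mu/x&0\end{smallmatrix}\right)$ and
$\det Y=1$. Take a chain as in definition~\ref{tower} containing the solution.
Shrink the disc so that $Y$ is holomorphic on it, and work in an algebraic closure
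of the field of meromorphic functions, with the derivation $\partial$. Its
constants are $\CC$. Let $k_i$ be the algebraic closure of $F_i$.

The Galois group of $Y$ is $\SL$ over $k_0$, and is smaller over $k_N$. Let
$k=k_{i-1}\subset k_i$ be the first step at which it drops. This step is not of
type (a). We use K\"ahler differentials and the Lie derivative
\[
    \mathcal L(a\,\ud b)=\partial a\,\ud b+a\,\ud(\partial b),\qquad
    \mathcal L=\iota_\partial\ud+\ud\,\iota_\partial,
\]
and call a form \emph{horizontal} if $\mathcal L$ annihilates it.

\emph{Step 1: the step is not of type (b).} Suppose it is. Then $k_i$ has
transcendence degree one over $k$. The group over $k_i$ is triangularisable, so
some solution $z\ne0$ has $h=\partial z/z\in k_i$. Since the group over $k$ is
$\SL$, the elements $z$ and $h$ are algebraically independent over $k$. In
$\Omega^1_{k_i/k}$ we have
\[
    \mathcal L(f\,\ud\theta)=\ud(f\partial\theta)=0,\qquad
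    \mathcal L(\ud h)=\ud(\mu/x-h^2)=-2h\,\ud h.
\]
Write $f\,\ud\theta=r\,\ud h$ with $0\neq r\in k_i$. Then $\partial r=2hr$, so $r$
is a constant multiple of $z^2$. Thus both $z$ and $h$ lie in $k_i$, a
contradiction.

\emph{Step 2: differentials of $k$.} For each $j\geqslant1$, the space
$\Omega^1_{k_j/k_{j-1}}$ is spanned by horizontal forms. These are $f\,\ud\theta$
for type (b), and the entries of $Z^{-1}\ud Z$ for type (c). The space
$\Omega^1_{k_0/\CC}$ is spanned by the horizontal form $\ud\eta=\ud x/\sqrt W$.
Hence $\Omega^1_{k/\CC}$ has a $k$-basis $\omega_1,\dots,\omega_n$ such that each
$\mathcal L\omega_j$ lies in the span of $\omega_1,\dots,\omega_{j-1}$.

Let $K$ be a Picard-Vessiot extension of $k$. If $\sum c_j\omega_j$ is horizontal,
with $c_j\in K$, then its last non-zero coefficient is constant. It follows that
$\mathrm{Gal}(K/k)$ acts unipotently on the horizontal forms in
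$K\otimes_k\Omega^1_{k/\CC}$.

\emph{Step 3: comparison of two connection forms.} By step 1, the drop is caused
by a matrix $Z=Z(\xi)$, where $\xi\in k$ and $Z$ solves a rigid system $B$. Let
$\hat G$ be the Galois group of $B$ over $\CC(\xi)$. It is reductive, because $B$
is irreducible. Let $G$ be its identity component and $\mathfrak g$ its Lie
algebra. After a gauge transformation algebraic over $\CC(\xi)$, we may assume that
$Z$ is a generic point of $G$ over $\overline{\CC(\xi)}$, and that the
transformed matrix $\tilde B$ takes values in $\mathfrak g$ \cite[Ch.~1]{vdPS}.

Put $K=k(Y,Z)$ and $J=\mathrm{Gal}(K/k)\subset\SL\times G$. The group $J$ projects
onto $\SL$. Its intersection with $\SL\times1$ is the group of $Y$ over $k(Z)$.
This is a proper normal subgroup of $\SL$, hence finite. So $\mathrm{Lie}\,J$ is
the graph of a surjective homomorphism $\varphi$ from a subalgebra of
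$\mathfrak g$ to $\slt$. By Levi's theorem, $J$ has a connected subgroup $\Sigma$
whose Lie algebra projects isomorphically onto $\slt$. Using complete
reducibility, extend $\varphi$ to a $\Sigma$-equivariant linear map
$\mathfrak g\to\slt$.

Consider the matrices of forms in $\Omega^1_{K/\CC}$
\[
    \omega_Y=Y^{-1}(\ud Y-AY\ud\eta),\qquad
    \omega_Z=Z^{-1}(\ud Z-\tilde BZ\,\ud\xi),
\]
with values in $\slt$ and $\mathfrak g$. Each satisfies
\begin{equation}
    \iota_\partial\omega=0,\qquad \ud\omega+\tfrac12[\omega,\omega]=0, \label{MC}
\end{equation}
and is therefore horizontal. An element $(U,V)\in\mathrm{Lie}\,J$ acts on $K$ as
the $k$-derivation $Y\mapsto YU$, $Z\mapsto ZV$. The two forms take the values $U$
and $V$ on it. Such derivations span all $k$-derivations of $K$. Hence the entries
of
\[
    \gamma=\omega_Y-\varphi(\omega_Z)
\]
are horizontal forms in $K\otimes_k\Omega^1_{k/\CC}$. Their complex span is a
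quotient of the adjoint representation of $\Sigma$. By step 2, $\Sigma$ acts on it
unipotently, so $\gamma=0$.

Now (\ref{MC}) gives
$\varphi([\omega_Z,\omega_Z])=[\varphi(\omega_Z),\varphi(\omega_Z)]$. The
components of $\omega_Z$ in a basis of $\mathfrak g$ are linearly independent over
$K$, because $Z$ is generic over $\overline{\CC(\xi)}$. Thus $\varphi$ is a
homomorphism of Lie algebras. It is the projection onto an ideal
$\mathfrak s\simeq\slt$ of $\mathfrak g$.

The action on $\mathfrak s$ defines a map $G\to\mathrm{PSL}_2$ with differential
$\varphi$. Let $Z_1$ be a lift to $\mathrm{SL}_2$ of the image of $Z$, and let
$M=\varphi(\tilde B)$. Then $\ud Z_1=MZ_1\ud\xi+Z_1\omega_Y$, so $R=YZ_1^{-1}$
satisfies
\[
    \ud R=AR\,\ud\eta-RM\,\ud\xi.
\]
Consequently $R$ is algebraic over $\CC(x,\xi)$. If $x$ and $\xi$ were
algebraically independent, differentiation in $x$ at fixed $\xi$ would make $R$ an
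algebraic fundamental matrix of (\ref{zeq}) over the field of constants
$\overline{\CC(\xi)}$. The logarithm in (\ref{local}) forbids this. So $\xi$ and
$R$ are algebraic over $\CC(x)$, and $Y=RZ_1$.

\emph{Step 4: the system $M$ is classical.} The stabiliser of $\mathfrak s$ in
$\hat G$ has finite index, and corresponds to a covering $\pi:C_1\to\PP$ of the
$\xi$-line. Its representation $\mathfrak s$ corresponds to a connection
$\mathcal S$ of rank three over $\CC(C_1)$, with a horizontal Lie bracket. By
Tsen's theorem this Lie algebra is split. So $\mathcal S=\mathrm{ad}\,M_1$ for a
trace-free system $M_1$ of rank two. As all automorphisms of $\slt$ are inner,
$M_1$ and $M$ are gauge equivalent over $\overline{\CC(\xi)}$.

The direct image $\pi_*\mathcal S$ corresponds to the direct sum of the conjugates
of $\mathfrak s$ in $\mathfrak g$. It is thus a direct summand of
$\mathrm{End}\,B$, and rigidity gives $H^1_{\rm mid}(\mathcal S)=0$. The groups
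$H^0_{\rm mid}$ and $H^2_{\rm mid}$ vanish too, since $\mathcal S$ is irreducible
of rank three. The Euler-Poincar\'e formula \cite[\S2.9]{KatzESDE}, \cite{Arinkin}
now gives
\begin{equation}
    3\,(2-2\,\mathrm{genus}\,C_1)=\sum_{p\in C_1}(3-h_p+\mathrm{Irr}_p),
    \label{euler}
\end{equation}
where $h_p$ is the dimension of the space of formal Laurent solutions of
$\mathcal S$, and $\mathrm{Irr}_p$ is its irregularity. The summand is $0$ at a
regular point with trivial projective monodromy, and $2$ at any other regular
singular point. At an irregular point of slope $\lambda$ it is $2+2\lambda$ for
$\lambda\in\ZZ$, and $3+2\lambda$ otherwise.

By (\ref{local}) and $Y=RZ_1$, the system $M_1$ has a regular singular point with a
logarithm. So $C_1$ has genus zero, and the other points contribute $4$ to
(\ref{euler}). They are either two regular singular points, or one irregular point
of slope $1$ or $\frac12$. Choose a coordinate $\zeta$ which puts the logarithm at
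$0$, and the others at $1,\infty$ or at $\infty$. After a twist by the square root
of a rational function, the monodromy is unipotent at $0$ and trivial outside
these points.

In the first case, write the traces of the monodromy at $1$ and $\infty$ as
$2\cos\pi\alpha$ and $-2\cos\pi\beta$. The trace at $0$ is $2$, so irreducibility
means that these two numbers differ. An irreducible representation of this
fundamental group in $\SL$ is determined by the three traces. The system is
therefore equivalent to (\ref{gauss}).

In the second case the irregularity at infinity is $1$, after a further twist by
$e^{c\zeta}$ if the slope is $1$. An irreducible connection on $\CC^*$ of Euler
characteristic $-1$ is hypergeometric, and its class depends on the upper and lower
parameters only modulo $\ZZ$ \cite[\S3.2 and Theorem 3.7.1]{KatzESDE}. Rescaling
$\zeta$, we obtain (\ref{kummer}) or (\ref{bessel}). \epf

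\begin{lemma} \label{positive}
Every classical plane is related to a classical plane of positive degree, for a
suitable weight $\ell$. Given $s\in\CC\setminus\mathbb Q$, one can also require
$0<\ell(s)<\frac12$.
\end{lemma}

\pf The plane (\ref{gauss}) has degree
$\frac12(1-|\ell(\alpha)|-|\ell(\beta)|)$. Replacing $(\alpha,\beta)$ by
$(\alpha+1,\beta\pm1)$ changes the signs of the traces at $1$ and $\infty$, as
does the twist by $\sqrt{1-\zeta}$. So it leads to a related plane. We may
therefore shift $\alpha+\beta$ and $\alpha-\beta$ independently by even integers.
If neither of $\ell(\alpha\pm\beta)$ is an odd integer, we can bring both into
$(-1,1)$, and the degree is then positive.

The formal solutions of (\ref{kummer}) at infinity begin with $\zeta^{-\alpha}$
and $e^\zeta\zeta^{\alpha-1}$, so the degree is
$\min\{\ell(\alpha),1-\ell(\alpha)\}$. If $\ell(\alpha)\notin\ZZ$, an integer shift
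of $\alpha$ makes it positive. The formal solutions of (\ref{bessel}) begin with
$\zeta^{-1/4}e^{\pm2\sqrt\zeta}$, so its degree is $\frac14$.

The conditions on $\ell$ hold automatically for those of the numbers
$\alpha\pm\beta$ or $\alpha$ which are rational. Restrict the weights to the
$\mathbb Q$-span of $1,\alpha,\beta,s$. They form a real affine space, on which each
number outside $\mathbb Q$ is a non-constant affine function. The remaining
conditions exclude countably many hyperplanes, and these cannot cover a non-empty
open set. \epf

\subsection{Models with a general background}

Here $\mathcal G=\SL$ by proposition~\ref{zero}. If there were a non-zero
closed-form solution, proposition~\ref{reduction} and lemma~\ref{positive} would
make the plane of (\ref{zeq}) unstable for some weight. But its degree is zero for
every weight, which contradicts lemma~\ref{degree}. So there is no such solution.

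\subsection{Models with a double root}

The plane $S$ of (\ref{teq}) has degree $-2|\ell(s)|$, and a further argument is
needed.

\begin{proposition} \label{nodouble}
If $W$ has the form (\ref{double}), equation (\ref{main}) has no non-zero
closed-form solution.
\end{proposition}

\pf Suppose it has one. By propositions~\ref{conjecture} and \ref{reduction} and
lemma~\ref{positive}, there are a weight $\ell$ and a covering $C$ of the $t$-line
on which $S$ is related to the pull-back of a classical plane $S_0$ with
$d(S_0)>0$. We take $s>0$ if $s$ is rational, and $0<\ell(s)<\frac12$ otherwise. In
both cases $\sigma=\ell(s)>0$.

By lemma~\ref{degree} there is a plane $T=(a+b\vartheta)S$ on the $t$-line with
$d(T)>0$. Multiplying by a rational function, we make $a=\sum a_nt^n$ and
$b=\sum b_nt^n$ coprime polynomials. Let $N$ be the larger of their degrees.

\emph{Case 1: $2s\notin\ZZ$.} At ordinary points $v_p(T)=0$, by coprimality. The
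same holds at $t_0^{\pm1}$ by (\ref{local}): use $z_1$ if $b$ does not vanish
there, and $z_2$ if it does.

At $t=0$ there are solutions $z_\pm=t^{\pm s}(1+O(t))$. Put
\[
    g(t)=-\frac{\vartheta z_-}{z_-}=s\Big(1+\sum_{n\geqslant1}h_nt^n\Big),
\]
and let $i$ be the order of $a-bg$ at $0$. Then $(a+b\vartheta)z_-$ has valuation
$i-\sigma$. The valuation of $(a+b\vartheta)z_+$ is at least $\sigma$. It equals
$\sigma$ if $i>0$, because then $a_0=sb_0\ne0$. Thus
$v_0(T)=\min\{i-\sigma,\sigma\}$. Similarly, let $j$ be the order at $0$ of
$\tilde a+\tilde bg$, where $\tilde a=t^Na(1/t)$ and $\tilde b=t^Nb(1/t)$. The
symmetry $t\mapsto1/t$ gives
\[
    d(T)=\min\{i-\sigma,\sigma\}+\min\{j-\sigma,\sigma\}-N.
\]
Positivity therefore requires $N<2\sigma$, $i>N$ and $j>N$. The last two
conditions say that for $0\leqslant m\leqslant N$
\[
    a_m=s\Big(b_m+\sum_{n<m}h_{m-n}b_n\Big)
       =-s\Big(b_m+\sum_{n>m}h_{n-m}b_n\Big).
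\]
Hence $b\ne0$, and
\begin{equation}
    2b_m+\sum_{n\ne m}h_{|m-n|}\,b_n=0,\qquad 0\leqslant m\leqslant N.
    \label{toeplitz}
\end{equation}
If $s\notin\mathbb Q$, then $N<2\sigma<1$, and (\ref{toeplitz}) reads $2b_0=0$.
This is a contradiction.

If $s\in\mathbb Q$, choose a prime $p$ dividing the denominator of $2s$, and extend
the $p$-adic absolute value to $\mathbb Q(\rho)$. Then $|s|_p^{-1}<|2|_p\leqslant1$
and $|\kappa|_p=|\rho|_p=|s^2/6|_p$. All Taylor coefficients $c_n$ of
\[
    \frac1u=\frac{2}{\rho}\,\frac{t}{1+2(\kappa/\rho)t+t^2}
\]
therefore satisfy $|c_n|_p\leqslant|12/s^2|_p\leqslant|4/s^2|_p$. The Riccati
equation $g^2-\vartheta g=s^2(1+1/u)$ gives
\[
    \left(2-\frac ns\right)h_n=c_n-\sum_{l=1}^{n-1}h_lh_{n-l}.
\]
Since $|2-n/s|_p=|2|_p$, induction yields $|h_n|_p\leqslant|2/s^2|_p<|2|_p$. So
half the matrix of (\ref{toeplitz}) is congruent to the identity modulo the maximal
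ideal. Its determinant is not zero, which contradicts $b\ne0$.

\emph{Case 2: $2s$ is a positive integer.} The exponents of $T$ lie in $s+\ZZ$ at
$0$ and $\infty$, and in $\ZZ$ elsewhere. So $d(T)$ is an integer. Let
$\delta_p\geqslant0$ be the difference of the exponents at $p$. Fuchs' relation
reads
\[
    2d(T)=-2+\sum_p(1-\delta_p).
\]
On $U=\PP\setminus\{0,\infty,t_0,t_0^{-1}\}$ the elements of $T$ are locally
holomorphic, so $\delta_p\geqslant1$ there. As $d(T)\geqslant1$, we must have
$\delta_p=1$ on $U$ and $\delta_p=0$ at the four punctures.

By lemma~\ref{degree}, the pull-backs of $T$ and $S_0$ to $C$ are proportional. So
$S_0$ is Fuchsian with rational differences of exponents. It has the form
(\ref{gauss}) with $\alpha,\beta\in\mathbb Q$ and $|\alpha|+|\beta|<1$. By Schwarz's
theory, a suitable ratio $\tau$ of its elements maps a half-plane onto a geodesic
triangle in the upper half-plane $\HH$, with angles $0$, $\pi|\alpha|$,
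$\pi|\beta|$. All branches of $\tau$ take values in $\HH$, and its monodromy group
$\Delta$ lies in $\mathrm{PSL}(2,\mathbb R)$.

The same $\tau$ is a ratio of elements of $T$. It is thus a locally injective
multivalued function on $U$, whose branches again take values in $\HH$. Let
$\Gamma$ be its monodromy group. The monodromy on $C$ has finite index in both
$\Gamma$ and $\Delta$. So $\Gamma$ has a normal subgroup of finite index which
preserves the circle $\partial\HH$. That subgroup is Zariski dense by
proposition~\ref{conjecture}, and so preserves no other circle. Hence $\Gamma$
preserves $\partial\HH$, and also $\HH$.

Near a puncture $\delta_p=0$, so up to an isometry of $\HH$ we have
$\tau=(2\pi i)^{-1}\ln q$ for a local coordinate $q$. The hyperbolic metric pulled
back by $\tau$ is therefore complete on $U$. It follows that $\Gamma$ is a lattice
and $U=\Gamma\backslash\HH$.

We claim that $\Gamma$ is arithmetic. Suppose not. By Margulis' theorem
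\cite[Ch.~IX]{Margulis}, a non-arithmetic lattice has finite index in its
commensurator $\Gamma^c$. The Klein four-group which permutes the punctures gives a
subgroup $\Gamma_2\subset\Gamma^c$ of signature $(0;2,2,2,\infty)$ and area $\pi$.
The only lattices with a cusp and area at most $\pi/2$ are the triangle groups
$(2,3,\infty)$ and $(2,4,\infty)$, which are arithmetic. Hence $\Gamma^c=\Gamma_2$.
Since $\Delta\subset\Gamma^c$, its elliptic elements have order two, so
$|\alpha|,|\beta|\in\{0,\frac12\}$. Then $\Delta$ is the triangle group
$(\infty,\infty,\infty)$ or $(2,\infty,\infty)$. Both are arithmetic, a
contradiction.

Let $\mathcal E$ be the elliptic curve branched over the four punctures. The
complement of its points of order dividing two is an unramified covering of $U$,
and also of $\mathcal E\setminus\{0\}$, by doubling. So $\mathcal E\setminus\{0\}$
is uniformised by an arithmetic group. By Takeuchi \cite{Takeuchi} there are exactly
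four such curves, and their invariants are \cite{Sijsling}
\begin{equation}
    j(\mathcal E)\in\left\{0,\;1728,\;\frac{2^2\,73^3}{3^4},\;
    \frac{2^{14}\,31^3}{5^3}\right\}. \label{four}
\end{equation}
The cross-ratio of our punctures is $t_0^2$, and $t_0+t_0^{-1}=-2\kappa/\rho$.
With
\[
    \chi=(t_0+t_0^{-1})^2=\frac{4(s^2-3)^2}{s^2(s^2+3)}
        =4-\frac{36(s^2-1)}{s^2(s^2+3)}
\]
we get
\[
    j(\mathcal E)=\frac{256(\chi-3)^3}{\chi-4}
    =1728+\frac{64\chi(2\chi-9)^2}{\chi-4}.
\]
If $s>1$, then $0<\chi<4$ and $j(\mathcal E)<1728$. The only such value in
(\ref{four}) is $0$. It requires $\chi=3$, that is $s^4-33s^2+36=0$, which has no
rational root because $945$ is not a square. The value $s=1$ is excluded by
$c\ne0$. For $s=\frac12$ we have $\chi=484/13$ and
$j(\mathcal E)=2^4\,445^3/(3^3\,13^2)$, which is not in (\ref{four}). \epf

\subsection{The classification}

We can now state the main results.

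\begin{theorem} \label{thm1}
Let $\OL,\OK,\Om,\Orad\in\CC$ with $\Om\ne0$, and let $W$ be given by (\ref{W}).
Equation (\ref{main}) has a non-zero closed-form solution, in the sense of
definition~\ref{tower}, if and only if one of the following holds:
\begin{enumerate}
\item $\Orad=0$ (Heath's case);
\item $\OL=\OK=0$ (M\'esz\'aros' case);
\item $\OL=0$ and $\Om^2=4\OK\Orad$ (Chernin's case).
\end{enumerate}
In cases 1 and 2 all solutions are Liouvillian. For all other parameters,
including case 3, the Galois group is $\SL$ and no non-zero solution is
Liouvillian.
\end{theorem}

\pf The solutions in the three cases are known \cite{Heath,Meszaros,SSM}. In the
first two, substitution verifies
\[
    y_1=\frac{\sqrt W}{x^2}\qquad\text{and}\qquad y_1=x+\frac{2\Orad}{3\Om}
\]
respectively, and a second solution is $y_1\int\ud x/(x\sqrt W\,y_1^2)$.

In case 3, $W=\OK(x-e)^2$ with $e=-2\Orad/\Om$. The only singular points of
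(\ref{main}) are $0$, $e$ and $\infty$, with exponents $(0,0)$, $\pm i\sqrt3$ and
$(0,1)$. Hence
\[
    y={}_2F_1\left(i\sqrt3,-i\sqrt3;1;\frac{x}{x-e}\right)
\]
is a solution. The plane of (\ref{zeq}) has degree $-|\ell(i\sqrt3)|$, which is zero
for a suitable weight. So $\mathcal G=\SL$ by lemma~\ref{galois}.

Outside the three cases, $\Orad\neq0$ and $W$ is either a quadratic with simple
roots or a quartic. So the background is general, or $W$ has the form
(\ref{double}). Propositions~\ref{zero} and \ref{conjecture} give
$\mathcal G=\SL$. Closed forms are excluded by the argument above for general
backgrounds, and by proposition~\ref{nodouble}. \epf

The argument for general backgrounds did not use the special form (\ref{W}), so it
also proves the following.

\begin{theorem} \label{thm2}
Let $W=\sum_i\Omega_ix^{1-3w_i}$ be a finite sum with non-zero complex $\Omega_i$
and distinct rational $w_i\leqslant\frac13$. Assume that some $w_i=\frac13$, that
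some $w_i\leqslant-\frac13$, and that the zeros of every branch of $W$ have odd
multiplicity. Then for every $\mu\ne0$, equation (\ref{main}) has Galois group
$\SL$ and no non-zero closed-form solution.
\end{theorem}

When the other parameters are fixed, the condition on the zeros can fail for only
finitely many values of the radiation density.

\section{Conclusions}

Theorem~\ref{thm1} completes the classification begun in \cite{SSM} and extends it
to a much wider notion of solvability. In particular, no closed form exists once
matter, radiation and the cosmological constant are all present, whatever the
curvature and the signs of the parameters. Theorem~\ref{thm2} shows that the same
is generically true for dark energy with a constant rational
$w\leqslant-\frac13$. Since $\mu$ is arbitrary there, it also covers models in which
only a fixed fraction of the matter clusters.

The role of radiation can be seen in the proof. It produces the logarithm at $x=0$.
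An irreducible hypergeometric equation with such a logarithm is unstable for a
suitable weight, whereas the perturbation equation of a general background has
degree zero.

The results concern the class of definition~\ref{tower}. They do not exclude
functions with accessory parameters, and indeed (\ref{teq}) is an equation of Heun
type. We have not treated irrational $w$, or zeros of even multiplicity for
backgrounds other than (\ref{W}). Chernin's solution shows that in the latter case
exceptions can occur.

\end{document}
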